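\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fq{{\mathfrak q}}
\def\fs{{\mathfrak s}}
\def\fz{{\mathfrak z}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\reg{{\mathrm{reg}}}
\def\at{{\mathrm{at}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Vir}{Vir}

\begin{document}
\pagestyle{plain}

\title{A Bochner principle for jets of stable bundles}
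\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holomorphic sections of Song's jet bundles $A_m(E,F)$ are calculated in all non-positive slopes, for arbitrary sums $E,F$ of stable sheaves on a compact K\"ahler space with klt singularities and $c_1=0$. They are the invariants of the holonomy group and the Atiyah class. We decide when these are the invariants of the jet scheme of the holonomy group, and we treat non-K\"ahler manifolds with semisimple holonomy. As applications, we calculate the global sections of the chiral de Rham complex on singular and on non-K\"ahler Calabi--Yau spaces, and those of chiral differential operators twisted by a stable bundle.
\end{abstract}

\maketitle

\section{Introduction}

By Bochner's principle, a holomorphic tensor on a compact Ricci-flat K\"ahler manifold $X$ is the same thing as a holonomy invariant vector of one fibre. Song \cite{S1} found an analogue for jets. To holomorphic vector bundles $E$ and $F$ he attached bundles of algebras $A_m(E,F)$. Their fibre $R$ is generated by the derivatives of order $1,\dots,m$ of the coordinates of $X$, and those of order $0,\dots,m$ of frames of $E$ (even) and $F$ (odd). When $E$ and $F$ are sums of copies of the tangent bundle $T$ and its dual, he proved
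\begin{equation}\label{eqn:song}
\Gamma(X,A_m(E,F))\cong R^{J_m(G)}.
\end{equation}
Here $G$ is the complexified holonomy group and $J_m(G)=G(\C[t]/(t^{m+1}))$. This gave the global sections of the chiral de Rham complex on K3 surfaces. That calculation was extended to all compact Ricci-flat K\"ahler manifolds by Song \cite{S2} and Linshaw and Song \cite{LS}. These results concern smooth K\"ahler manifolds and bundles built from $T$. For other bundles with zero mean curvature, \cite{S1} gives a criterion involving the covariant derivatives of the curvature, but no description by invariants.

In this paper we give such a description for all stable bundles, and we allow singularities. Let $X$ be a normal compact K\"ahler space with klt singularities and $c_1(X)=0$. Let $E$ and $F$ be direct sums of reflexive sheaves which are stable for a fixed K\"ahler class, and let $Y\subset X_\reg$ be the open set where they are locally free. Let $G$ be the algebraic holonomy group of $T\oplus E\oplus F$, with Lie algebra $\fg$, and let $V$ be the fibre of $T$. The Atiyah class determines a $G$-submodule $\fa\subset\Hom(V,\fg)$ and an ideal $\fh=\fa(V)$ of $\fg$. For vector bundles on smooth $X$, $\fa$ is spanned by the values of the curvature and $\fh$ is the complexified holonomy algebra. An element $a\in\fa$ acts on $R$ by
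$$K_a=\sum_{j\geq1}\sum_i\frac{y_i^{(j)}}{j!}\,a\Big(\frac{\partial}{\partial y_i}\Big)t^j .$$
The slopes of the summands of $E$ and $F$ grade $A_m(E,F)$. Let $A_m(E,F)_{\leq0}$ be the part of slope at most $0$. It is the whole bundle when all the summands have degree zero.

\begin{thm}\label{thm:main}
For $1\leq m\leq\infty$ there is an isomorphism of algebras
$$\Gamma(Y,A_m(E,F)_{\leq0})\cong\{f\in R^G\mid K_af=0\text{ for all }a\in\fa\}.$$
\begin{enumerate}
\item If the Beauville--Bogomolov decomposition of $X$ has no torus factor, or if $\fh$ is semisimple, the right side is the algebra of invariants of $G$ and $t\fh[t]$.
\item If $X$ is smooth with finite fundamental group and $E,F$ are locally free, the right side is $R^{J_m(G)}$.
\end{enumerate}
\end{thm}

So \eqref{eqn:song} holds for all polystable bundles of degree zero when $\pi_1(X)$ is finite. In general both \eqref{eqn:song} and the description in (1) are false: on a two-dimensional torus there are extra sections given by Wronskians (Example \ref{ex:torus}). Proposition \ref{prop:sharp} gives the exact condition for the description in (1). The K\"ahler hypothesis can be traded for semisimplicity.

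\begin{thm}\label{thm:herm}
Let $X$ be a compact Hermitian manifold. Suppose that $T$, $E$ and $F$ carry Hermitian metrics with zero mean curvature, and that $\fh$ is semisimple, as it is when $G$ is semisimple. Then $\Gamma(X,A_m(E,F))$ is isomorphic to the algebra of invariants of $G$ and $t\fh[t]$ in $R$.
\end{thm}

Both theorems follow from Theorem \ref{thm:holo}, which allows any representation of $J_m(G)$ as coefficients. Its conclusion can fail on a non-K\"ahler manifold with abelian holonomy (Example \ref{ex:nak}). Sections of positive slope are not governed by holonomy, as an ample line bundle shows. We do not treat semistable sheaves which are not polystable.

There are three applications. The first extends the case $r=1$, proved in \cite{S1} for manifolds with holonomy $SU(N)$.

\begin{thm}\label{thm:fields}
Let $X$ be as in Theorem \ref{thm:main}(1), with no torus factor, and let $r$ be the number of stable summands of $T$. The space of holomorphic vector fields on $J_m(X_\reg)$ has dimension $rm$.
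\end{thm}

The second extends the theorem of Linshaw and Song to the regular locus of every $X$ as in Theorem \ref{thm:main}, and to a class of non-K\"ahler Calabi--Yau manifolds (Theorem \ref{thm:cdr}). The third concerns the sheaves $\cD_E$ of chiral differential operators on the exterior algebra of $E$ \cite{GMS}, which describe perturbative heterotic $(0,2)$ sigma models \cite{T}. The chiral de Rham complex is the case $E=T^*$. Theorem \ref{thm:cdo} calculates their global sections whenever the holonomy of $E$ is independent of that of $T$. Here is the basic case.

\begin{thm}\label{thm:het}
Let $X$ be a compact K\"ahler manifold with holonomy $SU(N)$, $N\geq2$. Let $E$ be a stable bundle of rank $r\geq2$ with holonomy $SU(r)$, such that $\End E\not\cong\End T$. Then
$$\Gamma(X,\cD_E)\cong\Vir^{2N+r-1}\otimes V_{\sqrt r\,\mathbb Z},$$
the tensor product of the universal Virasoro algebra of central charge $2N+r-1$ and a lattice vertex superalgebra.
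\end{thm}

The operators $K_a$, and the idea of taking their iterated commutators, come from \cite[\S5]{S1}. The role of the Atiyah class in formal geometry goes back to Kapranov \cite{Ka}. The new step is to replace the Weitzenb\"ock argument on jet bundles by a \v Cech obstruction. It needs Bochner's principle only for ordinary tensors, so no analysis near the singularities is required.

The sections are arranged as follows. Section 2 determines the structure of $\fa$. Section 3 describes the jet bundles by local holomorphic connections. Section 4 relates the operators $K_a$ to $\fg[t]$. Section 5 proves Theorems \ref{thm:main}--\ref{thm:fields} and gives the counterexamples. Section 6 contains the applications to vertex algebras.

\section{Holonomy groups and Atiyah classes}

Let $Y$ be a connected complex manifold, $G$ a complex reductive group with identity component $G^0$, and $P\to Y$ a holomorphic principal $G$-bundle. Modules are rational and finite dimensional unless stated otherwise. We write $M_P$ for the bundle associated with a module $M$, and regard its sections as equivariant maps $P\to M$.

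\subsection{Bochner structures}\label{sec:bochner}
A \emph{Bochner structure} on $Y$ consists of $G$, $P$, a $G$-module $V$ with an isomorphism $V_P\cong T$, and an element $\mu\in\fg^G$. We require that $\mu$ acts by zero on $V$, that its eigenvalues on every module, called \emph{slopes}, are real, and that
\begin{equation}\label{eqn:B}
\Gamma(Y,M_P)=M^G\quad\text{whenever all slopes of $M$ are }\leq0.
\end{equation}
We use two kinds.

\emph{The Hermitian case.} Let $Y$ be a compact Hermitian manifold. Let $T,E,F$ carry Hermitian metrics with parallel mean curvature, that of $T$ being zero. Let $G$ be the Zariski closure of the holonomy group of the Chern connection on $T\oplus E\oplus F$, let $P$ be the extension of the holonomy bundle to $G$, and let $\mu$ be the mean curvature. Then \eqref{eqn:B} is Bochner's theorem that holomorphic sections are parallel when the mean curvature is negative semidefinite \cite[Ch.~III]{Ko}.

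\emph{The K\"ahler case.} Let $X,E,F,Y$ be as in Theorem \ref{thm:main}, with fixed decompositions of $E$ and $F$. The tangent sheaf is polystable of slope $0$ \cite{Gu,CGGN}. Reflexive tensor products of polystable sheaves on a normal compact K\"ahler space are polystable \cite{Ch}. Hence the slope graded sums of stable reflexive sheaves generated by $T,E,F$ form a semisimple Tannakian category. Its group $G$ is the algebraic holonomy group of Balaji and Koll\'ar \cite{BK}. Restriction to $Y$ is an exact tensor functor to vector bundles, so it is given by a principal bundle $P$. The grading defines $\mu$. Property \eqref{eqn:B} holds because $X\setminus Y$ has codimension at least two, and a nontrivial stable sheaf of slope $\leq0$ has no sections.

If $X$ is smooth and $E,F$ are locally free, the theorems of Yau and Uhlenbeck--Yau \cite{UY} put us in the Hermitian case. The two constructions then agree, since the parallel maps between tensor bundles are the holomorphic maps which preserve slopes.

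\begin{lemma}\label{lem:cover}
Let $q:Y'\to Y$ be a connected finite \'etale cover and let $M$ be a $G$-module of slope $0$. Every section of $q^*M_P$ is a locally constant function on $q^*P$.
\end{lemma}
\begin{proof}
The elementary symmetric functions of its values on the fibres of $q^*P\to P$ are sections of the bundles $(\Sym^jM)_P$. They are constant by \eqref{eqn:B}. So the section takes finitely many values.
\end{proof}

\subsection{The Atiyah class}
The isomorphism $V_P\cong T$ gives a $V$-valued holomorphic one-form $\theta$ on $P$, with $g^*\theta=g^{-1}\theta$. Choose holomorphic connections $\omega_\alpha$ on $P$ over an open cover $\{U_\alpha\}$ of $Y$. Then
$$\omega_\beta-\omega_\alpha=B_{\alpha\beta}\circ\theta,$$
and the cocycle $B_{\alpha\beta}$ represents the Atiyah class $\at\in H^1(Y,\Hom(V,\fg)_P)$.

\begin{lemma}\label{lem:a}
There is a unique $G$-submodule $\fa\subset\Hom(V,\fg)$ such that a $G$-map $\kappa:\Hom(V,\fg)\to M$ kills $\at$ if and only if $\kappa(\fa)=0$. The class $\at$ lies in the direct summand $H^1(Y,\fa_P)$, and
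\begin{equation}\label{eqn:sym}
a(u)w=a(w)u\quad\text{for all }a\in\fa,\ u,w\in V.
\end{equation}
\end{lemma}
\begin{proof}
Injective $G$-maps split, so they are injective on $H^1$. Thus whether $\kappa$ kills $\at$ depends only on $\ker\kappa$. The kernels for which it does are closed under enlargement, and under intersection by taking $\kappa\oplus\kappa'$. Let $\fa$ be the smallest one. For \eqref{eqn:sym}, put $\kappa(a)(u,w)=a(u)w-a(w)u$. Then $\kappa(B_{\alpha\beta})$ is the difference of the torsions of $\omega_\beta$ and $\omega_\alpha$, so it is a coboundary.
\end{proof}

Let $\fh=\fa(V)$ be the span of the images of the elements of $\fa$. It is a $G$-stable ideal of $\fg$, and its centre $\fz$ is central in $\fg$. Put
$$\fa_0=\fa^{\fh},\qquad \fa_1=\fh\cdot\fa,\qquad \fh_1=\fa_1(V).$$
Then $\fa=\fa_0\oplus\fa_1$ as $G$-modules, and accordingly $\at=\at_0+\at_1$.

\begin{lemma}\label{lem:smooth}
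In the K\"ahler case, let $X$ be smooth and $E,F$ locally free. Then $\fa$ is spanned by the values $\Theta(\,\cdot\,,\bar u)$ of the curvature on the holonomy bundle, and $\fh$ is the complexified holonomy algebra. If $\pi_1(X)$ is finite, then $\fh=\fg$.
\end{lemma}
\begin{proof}
As a $(0,1)$-form with values in $\Hom(V,\fg)_P$, $\Theta$ represents $\at$ up to sign. By the Bianchi identity, $\bar\partial^*\Theta$ is up to sign the $(1,0)$-derivative of the mean curvature. So $\Theta$ is harmonic. A $G$-map $\kappa$ induces a parallel bundle map, so $\kappa(\Theta)$ is harmonic too, and $\kappa(\at)=0$ if and only if $\kappa(\Theta)=0$. This describes $\fa$, and the Ambrose--Singer theorem describes $\fh$.

For the last claim we may assume that $X$ is simply connected, so that the holonomy group is connected. An ideal complementary to $\fh$ is centralized by this group, hence by $G$. So $\fh\supset[\fg,\fg]$. By harmonicity, the annihilator of $\fh$ in $(\fg/[\fg,\fg])^*$ is the kernel of $\lambda\mapsto[\lambda(\Theta)]\in H^2(X,\C)$. Chern classes are rational, so this kernel is spanned by characters of $G$. Such a character defines a flat line bundle. It is therefore trivial on the holonomy group, and hence on $G$.
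\end{proof}

For $\fs\subset\mathfrak{gl}(V)$, let $\fs^{(1)}$ be the space of $a\in\Hom(V,\fs)$ satisfying \eqref{eqn:sym}. Its elements are the differentials $d\xi$ of the quadratic vector fields $\xi$ with $d\xi$ in $\fs$. We use Cartan's theorem \cite{Ca,KN}: \emph{if $\fs$ is semisimple and irreducible and $\fs^{(1)}\neq0$, then $\fs$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$.} In these cases $\fs^{(1)}$ is the space of divergence free, respectively Hamiltonian, quadratic vector fields. It is irreducible, of dimension greater than $\dim V$.

\begin{prop}\label{prop:structure}
Suppose that $\fz$ acts trivially on $V$. Put $V_0=V^{\fh}$. There are decompositions
$$V=V_0\oplus V_1\oplus\dots\oplus V_k,\qquad \fh=\bigoplus_{i=1}^k\fs_i\oplus\bigoplus_j\fk_j\oplus\fz,$$
where $\fs_i$ is $\mathfrak{sl}(V_i)$ or $\mathfrak{sp}(V_i)$ acting on $V_i$ alone, and the $\fk_j$ are simple and act trivially on $V$. Moreover
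$$\fa_1=\bigoplus_{i=1}^k\fs_i^{(1)}\oplus\bigoplus_j(N_j\otimes\fk_j)\oplus\bigoplus_{i=1}^k(V_i^*\otimes\fz_i),\qquad \fa_0\subset V_0^*\otimes\fz,$$
for some subspaces $0\neq N_j\subset V^*$ and $\fz_i\subset\fz$. In particular, $\fh_1=\fh$ if $\fz=0$ or $V_0=0$.
\end{prop}
\begin{proof}
Let $V_1,\dots,V_k$ be the nontrivial summands in a decomposition of $V$ into irreducible $\fh$-modules. Write $\fh=\fs\oplus\bigoplus\fk_j\oplus\fz$, with $\fs$ semisimple and faithful on $V$. Let $\fs_i$ be the ideal of $\fs$ which acts trivially on all $V_l$ with $l\neq i$.

Let $a\in\fa$. By \eqref{eqn:sym}, $a(V_0)$ acts trivially on $V$, and $a(V_i)V_l\subset V_i\cap V_l=0$ for $l\neq i$. So the $\fs$-component of $a$ lies in $\bigoplus\fs_i^{(1)}$. Since $\fa(V)=\fh$, we get $\fs=\bigoplus\fs_i$. Hence $\fs_i$ is irreducible on $V_i$ and $\fs_i^{(1)}\neq0$, and Cartan's theorem applies. Now
$$\fa\subset\bigoplus_{i\geq1}\fs_i^{(1)}\oplus\bigoplus_j(V^*\otimes\fk_j)\oplus\bigoplus_{i\geq0}(V_i^*\otimes\fz).$$
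No two of these summands have a common irreducible $\fh$-constituent. So $\fa$ is the direct sum of its intersections with them, and Schur's lemma gives the form of each intersection.
\end{proof}

\subsection{The K\"ahler case}\label{sec:kahler}
Let $X$ be a normal compact K\"ahler space with klt singularities and $c_1(X)=0$. We recall three results from \cite{BGL} and \cite[Theorems A, C, D]{CGGN}.
\begin{enumerate}
\item There is a finite cover $\mathbb T\times X_1\times\dots\times X_k\to X$, \'etale over $X_\reg$. Here $\mathbb T$ is a torus, and the singular Ricci-flat metrics of $X_i$ have holonomy $SU(n_i)$ or $Sp(n_i/2)$, with $n_i=\dim X_i\geq2$.
\item Holomorphic tensors on $X_\reg$ are parallel for the singular Ricci-flat metrics.
\item If the tangent bundle of $X_\reg$ is flat, then $X$ is the quotient of a torus by a finite group acting freely in codimension one.
\end{enumerate}

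\begin{prop}\label{prop:kahler}
In the K\"ahler case, $\fz$ acts trivially on $V$, and $V_0=V^{\fg}$ is the tangent space of the torus factor. The class $\at_0$ is represented by a cocycle of locally constant equivariant functions on $P$.
\end{prop}
\begin{proof}
The finite \'etale cover $P/G^0\to Y$ extends to a finite cover of $X$, \'etale over $X_\reg$, which is again klt and K\"ahler with $c_1=0$. Apply (1) to it. We obtain $X'=\mathbb T\times X_1\times\dots\times X_k$ such that, over the preimage $Y'$ of $Y$, the bundle $P$ reduces to a connected $G^0$-bundle $P'$. Write $V=V_0'\oplus V_1\oplus\dots\oplus V_k$ according to the factors. Let $S_i$ be the complexified holonomy group of $X_i$, with Lie algebra $\fs_i$. By Lemma \ref{lem:cover} and (2), $G^0$ and $\prod S_i$ fix the same tensors on $V$. A reductive group is determined by its invariant tensors, so the image of $G^0$ in $GL(V)$ is $\prod S_i$. Thus $\fz$ acts trivially on $V$ and $V^{\fg}=V_0'$.

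If $V^{\fh}\neq V^{\fg}$, the ideal $\fh$ maps to zero in some $\fs_i$. Since $\at$ lies in $H^1(Y,\fa_P)$, the $S_i$-bundle induced from $P'$ has a holomorphic connection. By Lemma \ref{lem:cover}, its curvature is an invariant element of $\Hom(\wedge^2V,\fs_i)$. It is zero, because every irreducible $S_i$-constituent of $\wedge^2V$ has smaller dimension than $\fs_i$. Restricting to a general copy of $X_i$, we find that its tangent bundle is flat outside a set of codimension two, hence on $(X_i)_\reg$. By (3), a finite \'etale cover of $(X_i)_\reg$ carries a nonzero vector field. Lemma \ref{lem:cover} gives $V_i^{S_i}\neq0$, a contradiction.

It follows that $G^0$ acts trivially on $\fa_0\subset V_0^*\otimes\fz$. So $\fa_0$ defines a local system $\underline{\fa}_0$ on $Y$, and we must show that $\at_0$ comes from $H^1(Y,\underline{\fa}_0)$. By taking traces it is enough to do so on $Y'$, where $\underline{\fa}_0$ is constant. Consider the linear forms $a\mapsto d\chi(a(u))$, for $u\in V_0$ and characters $\chi$ of $G^0$. They vanish on $\fa_1$ and span $\fa_0^*$. Such a form sends $\at$ to the contraction of $u$ with the Atiyah class of the line bundle $L_\chi$ on $Y'$.

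The bundle $L_\chi$ is a direct summand of the pullback of some $M_P$, so it extends to a reflexive sheaf on $X'$. It therefore extends to a line bundle on the compact K\"ahler manifold $\widetilde X=\mathbb T\times\widetilde Z\supset Y'$, where $\widetilde Z$ is a resolution of $\prod X_i$. The vector field $u$ is a translation of $\mathbb T$ and extends to $\widetilde X$ too. So the contraction is the restriction of a class in $H^1(\widetilde X,\cO)$. By Hodge theory this class comes from $H^1(\widetilde X,\C)$.
\end{proof}

\section{Jet bundles and holomorphic connections}

Fix a Bochner structure and an integer $m\geq1$. The space $J_m(P)$ of $m$-jets of curves in $P$ is a principal $J_m(G)$-bundle over $J_m(Y)$. The Lie algebra of $J_m(G)$ is $\fg[t]/(t^{m+1})$. A prime denotes $d/dt$.

\subsection{The bundles $A_m(W)$}
Let $W$ be a $J_m(G)$-module. We define $A_m(W)$ to be the bundle on $Y$ whose local sections are the holomorphic maps $s:J_m(P)\to W$ which satisfy $s(\tau g)=g^{-1}s(\tau)$ and are polynomial, of locally bounded degree, along the fibres of $J_m(Y)\to Y$. Put
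$$R=\C[J_{m-1}(V)]\otimes W,\qquad J_{m-1}(V)=V[t]/(t^m).$$
We view $R$ as the space of polynomial maps $f:J_{m-1}(V)\to W$, with $(g\cdot f)(v)=gf(g^{-1}v)$ for $g\in J_m(G)$. Let $R^d$ be its part of degree $d$.

If $E=M_P$ and $F=M'_P$, then Song's bundle $A_m(E,F)$ is $A_m(W)$ for
$$W=\Sym^*(J_m(M^*)^*)\otimes\wedge^*(J_m(M'^*)^*).$$
Indeed his generators $e_i^{(j)}$ and $f_i^{(j)}$ are the derivatives along a jet of the fibre coordinates of $E^*$ and $F^*$. This $W$ is a direct sum of finite dimensional modules. Everything below passes to such sums, and to the direct limit $m=\infty$.

For $v\in J_{m-1}(V)$ put
$$y(t)=\int_0^tv\ \in\ tV[t]/(t^{m+1}).$$
For a polynomial map $\phi:V\to\fg$ with $\phi(0)=0$, define an operator on $R$ by
$$(K_\phi f)(v)=\big(\phi(y(t))\cdot f\big)(v).$$
Here $\phi(y(t))\in t\fg[t]/(t^{m+1})$ is formed from the same $v$ at which the result is evaluated. For linear $\phi=a$ this is the operator $K_a$ of the introduction, and it maps $R^d$ to $R^{d+1}$.

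\subsection{Change of connection}
Let $\omega$ be a holomorphic connection on $P$ over $U\subset Y$. The pair $(\theta,\omega)$ is a coframe of $P|_U$. So for $p\in P|_U$ and $v\in J_{m-1}(V)$ there is a unique jet $\tau=\tau_\omega(p,v)$ with
$$\tau(0)=p,\qquad \omega(\tau')=0,\qquad \theta(\tau')=v.$$
Its coefficients are holomorphic in $p$ and polynomial in $v$. Every point of $J_m(P|_U)$ is uniquely of the form $\tau_\omega(p,v)g$ with $g(0)=1$. Hence
$$s_\omega(p)(v)=s(\tau_\omega(p,v))$$
defines an isomorphism $s\mapsto s_\omega$ from $A_m(W)|_U$ to $R_P|_U$. It is multiplicative when $W$ is an algebra.

\begin{lemma}\label{lem:change}
Let $\tilde\omega=\omega+B\circ\theta$ be another holomorphic connection. Put $\tau=\tau_\omega(p,v)$, and define $h\in J_m(G)$ by
\begin{equation}\label{eqn:h}
h'h^{-1}=-B(\tau(t))(v(t)),\qquad h(0)=1.
\end{equation}
Then $s_\omega(p)(v)=(h\cdot s_{\tilde\omega}(p))(v)$. In particular
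$$s_\omega=s_{\tilde\omega}-K_Bs_{\tilde\omega}+\cdots,$$
where the dots stand for an operator which raises the degree by at least two.
\end{lemma}
\begin{proof}
We have $\tilde\omega((\tau h)')=\Ad(h^{-1})B(\tau)(v)+h^{-1}h'=0$ and $\theta((\tau h)')=h^{-1}v$. So $\tau h=\tau_{\tilde\omega}(p,h^{-1}v)$, and $s_{\tilde\omega}(p)(h^{-1}v)=h^{-1}s_\omega(p)(v)$. This is the first claim. Now $B(\tau(t))-B(p)$ vanishes at $v=0$. So $h=1-B(p)(y(t))$ modulo terms of degree at least two in $v$, which gives the second claim.
\end{proof}

If $f\in R^{J_m(G)}$, then $s(\tau)=f(\theta(\tau'))$ is a global section, and $s_\omega=f$ for every $\omega$. We call these sections \emph{tautological}.

\section{The operators $K_a$ and $\fg[t]$ invariants}

Suppose that $\phi(y)$ acts on $V$ as the differential at $y$ of a polynomial vector field $\xi_\phi$ with $\xi_\phi(0)=0$. Then $\phi(y(t))v(t)=(\xi_\phi(y(t)))'$. Using $y$ instead of $v$ as the variable, we get
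$$(K_\phi f)(y)=\phi(y(t))f(y)-df_y\big(\xi_\phi(y(t))\big).$$
Hence for two such maps
\begin{equation}\label{eqn:bracket}
[K_\phi,K_\psi]=K_\chi,\qquad \chi=[\phi,\psi]-\xi_\phi(\psi)+\xi_\psi(\phi).
\end{equation}
In particular $[K_{d\xi},K_{d\zeta}]=-K_{d[\xi,\zeta]}$ for vector fields on $V_i$ with differentials in $\fs_i$.

\begin{prop}\label{prop:inv}
Suppose that $\fz$ acts trivially on $V$, and let $f\in R$. Then $K_af=0$ for all $a\in\fa_1$ if and only if $t\fh_1[t]\cdot f=0$.
\end{prop}
\begin{proof}
The second condition implies the first, since $a(y(t))\in t\fh_1[t]$ for $a\in\fa_1$. Assume the first. We show that $\fh_1$ is spanned by elements $e$ for which there is a nonzero $\ell\in V^*$ with
\begin{equation}\label{eqn:powers}
K_{\ell^ne}f=0\quad\text{for all }n\geq1.
\end{equation}
By Proposition \ref{prop:structure} there are three cases.

(i) The elements $e$ of rank one span $\fs_i$. Up to a scalar, such an element is $y_1\partial_2$ for linear coordinates $y_1,y_2,\dots$ on $V_i$, which we take to be Darboux coordinates with $y_1,y_2$ conjugate in the symplectic case. Put
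$$\eta=y_1^2\partial_1-2y_1y_2\partial_2,\qquad \zeta_n=y_1^{n+1}\partial_2 .$$
Then $d\eta$ and $d\zeta_1$ lie in $\fs_i^{(1)}\subset\fa_1$, and $[\eta,\zeta_n]=(n+3)\zeta_{n+1}$. By \eqref{eqn:bracket} and induction, $K_{d\zeta_n}f=0$ for all $n$. Since $d\zeta_n=(n+1)y_1^ne$, this is \eqref{eqn:powers} with $\ell=y_1$.

(ii) Choose $0\neq\ell\in N_j$. For $e,\tilde e\in\fk_j$, formula \eqref{eqn:bracket} gives $[K_{\ell e},K_{\ell^n\tilde e}]=K_{\ell^{n+1}[e,\tilde e]}$. Since $[\fk_j,\fk_j]=\fk_j$, \eqref{eqn:powers} holds for all $e\in\fk_j$.

(iii) Let $e\in\fz_i$, and take $y_1$ and $\eta$ as in (i). Then $y_1e\in\fa_1$ and $[K_{d\eta},K_{y_1^ne}]=-nK_{y_1^{n+1}e}$. So \eqref{eqn:powers} holds with $\ell=y_1$.

Now let $e,\ell$ satisfy \eqref{eqn:powers}, and let $v$ satisfy $\ell(v(0))\neq0$. The series $\ell(y(t))$ has order exactly one, so its positive powers span $t\C[t]/(t^{m+1})$. Thus $(et^j\cdot f)(v)=0$ for all $j\geq1$. These $v$ are dense, so $et^j\cdot f=0$.
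\end{proof}

\section{Holomorphic sections}

Let
$$I=\{f\in R^G\mid K_af=0\text{ for all }a\in\fa\}.$$
It is a graded subspace of $R$. If $\fz$ acts trivially on $V$, Proposition \ref{prop:inv} gives
\begin{equation}\label{eqn:I}
I=\{f\in R^G\mid t\fh_1[t]\cdot f=0,\ K_af=0\text{ for all }a\in\fa_0\}.
\end{equation}
If also $\fh_1=\fh$, the last condition follows from the others.

Let $s$ be a nonzero global section of $A_m(W)$, and let $d$ be the lowest degree occurring in any $s_{\omega_\alpha}$. By Lemma \ref{lem:change}, the components of degree $d$ glue to a section of $R^d_P$. We call it the \emph{leading term} of $s$.

\begin{lemma}\label{lem:lead}
If the slopes of $W$ are $\leq0$, the leading term of $s$ is a constant $f\in I$.
\end{lemma}
\begin{proof}
The slopes of $R^d$ are those of $W$. By \eqref{eqn:B} the leading term is a constant $f\in(R^d)^G$. So $\kappa(a)=K_af$ is a $G$-map from $\Hom(V,\fg)$ to $R^{d+1}$. Let $f_\alpha$ be the component of degree $d+1$ of $s_{\omega_\alpha}$. By Lemma \ref{lem:change}, $\kappa(B_{\alpha\beta})=f_\beta-f_\alpha$. Hence $\kappa$ kills $\at$, and $\kappa(\fa)=0$ by Lemma \ref{lem:a}.
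\end{proof}

\begin{thm}\label{thm:holo}
Let $Y$ have a Bochner structure such that $\fz$ acts trivially on $V$. Suppose that $\fh_1=\fh$, or that $\at_0$ is represented by a locally constant cocycle. These hypotheses hold in the K\"ahler case, and whenever $\fh$ is semisimple. Then there are local holomorphic connections $\omega_\alpha$ such that, for every $J_m(G)$-module $W$ with slopes $\leq0$, the map $s\mapsto s_{\omega_\alpha}$ is independent of $\alpha$ and gives an isomorphism
$$\Gamma(Y,A_m(W))\cong I.$$
If $\fh_1=\fg$, then $I=R^{J_m(G)}$ and all global sections are tautological.
\end{thm}
\begin{proof}
The hypotheses hold in the stated cases by Propositions \ref{prop:kahler} and \ref{prop:structure}. We have $\at\in H^1(Y,\fa_P)$. So after refining the cover and changing the $\omega_\alpha$ by a cochain, we may assume $B_{\alpha\beta}=B^0_{\alpha\beta}+B^1_{\alpha\beta}$, where $B^i_{\alpha\beta}$ takes values in $\fa_i$. Under the second hypothesis we may also assume that $B^0_{\alpha\beta}$ is locally constant.

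Let $f\in I$, and define $s^\alpha$ over $U_\alpha$ by $(s^\alpha)_{\omega_\alpha}=f$. By Lemma \ref{lem:change}, these sections glue if $(h\cdot f)(v)=f(v)$ for the solution $h$ of \eqref{eqn:h} with $B=B_{\alpha\beta}$. If $\fh_1=\fh$, then $h$ lies in the group $\exp(t\fh_1[t])$, which fixes $f$ by \eqref{eqn:I}. Otherwise $B^0_{\alpha\beta}(\tau(t))$ is a constant $a\in\fa_0$, whose values are central. So
$$h=\exp(-a(y(t)))\,h_1,\qquad h_1\in\exp(t\fh_1[t]).$$
Again $h_1$ fixes $f$. Since $\fz$ acts trivially on $V$, we have $a(y(t))f(v)=(K_af)(v)=0$. Therefore $(h\cdot f)(v)=\exp(-a(y(t)))f(v)=f(v)$. We obtain a global section $s_f$, and $f\mapsto s_f$ is injective.

Conversely, let $s$ be a global section. On a small open subset of some $U_\alpha$, the degree of $s_{\omega_\alpha}$ is bounded by an integer $n$. By Lemma \ref{lem:lead}, the leading term $f$ of $s$ lies in $I$, and its degree is at most $n$. The section $s-s_f$ satisfies the same bound, and is zero or has a leading term of higher degree. After at most $n+1$ steps we reach zero. So $s=s_{\tilde f}$ for some $\tilde f\in I$. The last claim follows from \eqref{eqn:I}.
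\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:herm}]
The element $\mu$ is fixed by $J_m(G)$, so the part of slope $\leq0$ of the module defining $A_m(E,F)$ is a submodule. It contains all $G$-invariants of $R$. Theorem \ref{thm:holo} applies to it. In Theorem \ref{thm:main}(1) and in Theorem \ref{thm:herm} we have $V_0=0$ or $\fz=0$, so $\fh_1=\fh$. In Theorem \ref{thm:main}(2) there is no torus factor, and $\fh=\fg$ by Lemma \ref{lem:smooth}.
\end{proof}

\subsection{Wronskians}
We write $\Wr$ for the Wronskian at $t=0$.

\begin{prop}\label{prop:sharp}
In the K\"ahler case, $I$ is the space of invariants of $G$ and $t\fh[t]$ for all $m$ and all $W$ of slope $0$ if and only if $\fh_1=\fh$.
\end{prop}
\begin{proof}
Sufficiency follows from \eqref{eqn:I}. Suppose $\fh_1\neq\fh$, and put $\fq=\fg/([\fg,\fg]+\fh_1)$. Since $\fh_1\supset[\fh,\fh]$, there are $z\in\fz$ and $\lambda\in\fq^*$ with $\lambda(z)\neq0$. Let $k=\dim V_0$ and $m=k+1$. The group $J_m(G)$ acts on $J_{m-1}(\fq)$ by $n\mapsto\Ad(g)n+g'g^{-1}$. Let $W$ be the space of polynomials on $J_{m-1}(\fq)$ of degree at most $|G/G^0|$. Let $v_1,\dots,v_k$ be the coordinates of the $V_0$-component of $v$, and put
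$$f(v,n)=\Wr(\lambda(n),v_1,\dots,v_k).$$
This function is invariant under $G^0$ and $t\fh_1[t]$. For $a\in\fa_0$, the operator $K_a$ differentiates $\lambda(n)$ in the direction of $\lambda(a(v))$, a constant linear combination of the $v_i$. So $K_af=0$. But $zt^m\cdot f$ is a nonzero multiple of $\Wr(v_1,\dots,v_k)$.

The elementary symmetric functions of the $G/G^0$-translates of $f$ lie in $I$. If they were all invariant under $t\fh[t]$, then $f$ would have a finite orbit under the connected group $\exp(t\fh[t])$, and would be invariant. So one of them is not.
\end{proof}

The failure already occurs for Song's bundles, with zero mean curvature.

\begin{example}\label{ex:torus}
Let $X$ be a two-dimensional torus with linear coordinates $y_1,y_2$. Let $L$ be a line bundle of degree zero with $c_1(L)\neq0$, for instance $\cO(p)\boxtimes\cO(-p)$ on the square of an elliptic curve. Take $E=L\oplus L^{-1}$, with dual local frames $e,e^*$. Then $G=\C^*$, $\fh=\fg$ and $\fh_1=0$. By the Appell--Humbert theorem we may take the transition functions of $L$ to be exponentials of affine functions. So $e'/e$ changes by constant linear combinations of $y_1'$ and $y_2'$, and
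$$(ee^*)^3\,\Wr(e'/e,\,y_1',\,y_2')$$
is a global section of $A_3(E,0)$. It is not killed by $\fg t^3$. Thus \eqref{eqn:song} fails.
\end{example}

The next example shows that Theorem \ref{thm:holo} does not extend to the whole Hermitian case.

\begin{example}\label{ex:nak}
Let $\Lambda\subset\C^2$ be a lattice preserved by $\mathrm{diag}(e^{\epsilon},e^{-\epsilon})$ for some $\epsilon>0$. Let $\Pi$ be the group acting on $\C^3\ni(z,w_1,w_2)$ which is generated by the translations of $w$ by $\Lambda$, by $z\mapsto z+2\pi i$, and by $(z,w)\mapsto(z+\epsilon,e^{\epsilon}w_1,e^{-\epsilon}w_2)$. The quotient $X$ is Nakamura's manifold \cite{N}. Give it the metric for which the holomorphic coframe $dz,e^{-z}dw_1,e^zdw_2$ is unitary. Then $T$ has trivial holonomy.

Put $\psi=e^{-z}\bar w_1+e^z\bar w_2$. Extend the action of $\Pi$ to $(z,w,u)\in\C^3\times\C^*$ so that $ue^{-\psi}$ is invariant. The last two generators fix $u$, and $\nu\in\Lambda$ adds $\phi_\nu(z)=\bar\nu_1e^{-z}+\bar\nu_2e^z$ to $\log u$. The quotient is a holomorphic $\C^*$-bundle $P$ over $X$. The metric $|ue^{-\psi}|$ has nonzero curvature, proportional to $\partial\bar\partial(\psi+\bar\psi)$, and zero mean curvature. So we are in the Hermitian case with $G=\C^*$.

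The local connections $du/u$ differ by multiples of $dz$, so $\fa\subset\C\,dz$. Take $m=2$, and let $W$ be the space of affine functions of $n\in J_1(\fg)$, as in Proposition \ref{prop:sharp}. With $l=\log u$, the sections of $A_2(W)$ are the $\Pi$-invariant functions on $J_2(\C^3\times\C^*)$ which are affine in $l',l''$, independent of $u$, and polynomial in the other derivatives. The element $f=z'l''-z''l'$ lies in $I$.

Suppose that $f$ is the leading term of a section. Its part of weight $3$ under rescaling of $t$ is a section of the form $f+ql'+c$. Here $q$ is a quadratic form in $z',w'$, and $c$ does not involve $l$. Invariance under $\nu\in\Lambda$ says that $q$ is periodic, hence independent of $w$, and that
$$\nu^*c-c=-z'\Big(z'^2\,\frac{d^2\phi_\nu}{dz^2}+q\,\frac{d\phi_\nu}{dz}\Big).$$
The right side is independent of $w$. So the coefficients of $c$ are affine in $w$, and the left side is $\C$-linear in $\nu$. The right side is antilinear, so both vanish. Taking $\phi=e^z$ and $\phi=e^{-z}$ gives $q=-z'^2$ and $q=z'^2$, a contradiction. Hence in weight $3$ the space of sections has smaller dimension than $I$.
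\end{example}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Take $E=F=0$. By Proposition \ref{prop:kahler} and its proof, $V_0=0$, $G^0=\prod S_i$ and $\fh_1=\fg$. The tangent bundle of $J_m(Y)$ is $J_m(T)$. So the vector fields which are polynomial along the fibres are the sections of $A_m(J_m(V))$. By Theorem \ref{thm:holo} they are the $J_m(G)$-equivariant polynomial maps $f:J_{m-1}(V)\to J_m(V)$.

Choose $0\neq e_i\in V_i$. The constant jet $e=\sum e_i$ has a dense $J_m(G^0)$-orbit, so $f$ is determined by $f(e)$. This value is killed by $\fg t^m$, so it has no constant term. It is killed by the stabilizer of $e$ in $\fg$, whose invariants in $V$ are spanned by the $e_i$. Hence
$$f(v)=\sum_ia_i(t)v_i(t),\qquad a_i\in t\C[t]/(t^{m+1}),$$
where $v_i$ is the $V_i$-component of $v$. Such a map is $J_m(G)$-equivariant exactly when $a_i$ is constant on the orbits of $G$ in $\{V_1,\dots,V_k\}$. These orbits correspond to the $r$ stable summands of $T$. So the polynomial vector fields form a space of dimension $rm$.

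Finally, expand any holomorphic vector field in a Fourier series for the rotations of $t$. Its terms are polynomial along the fibres. So there are finitely many, and the field is polynomial.
\end{proof}

\section{The global sections of sheaves of vertex algebras}

\subsection{The chiral de Rham complex}
In coordinates $\gamma^i$, the chiral de Rham complex $\Omega^{ch}$ \cite{MSV} is generated by holomorphic functions, even fields $\beta_i$ and odd fields $b_i,c^i$. Let $\cW_+(V)$ be the vertex algebra generated by $\beta_i,\partial\gamma^i,b_i,c^i$. If $V$ has a volume form or a symplectic form, with group $S$, let $\cV(V)\subset\cW_+(V)$ be the subalgebra generated by the eight fields of \cite[\S2]{LS}. It is Odake's algebra in the first case, and the simple small $\mathcal N=4$ algebra of central charge $3\dim V$ in the second. We use the following results.
\begin{enumerate}
\item Filter $\Omega^{ch}$ lexicographically, first by the number of $\beta$'s and $b$'s, then by the number of $\beta$'s. The filtration is finite in each weight and compatible with $\partial$ and the Wick product. Its associated graded sheaf is $A_\infty(T,T\oplus T^*)$ \cite[\S6]{S1}.
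\item The eight fields are invariant under the coordinate changes which preserve the form \cite[\S5]{LS}.
\item Their symbols generate the $J_\infty(S)$-invariants in the fibre of $A_\infty(T,T\oplus T^*)$ as a differential ring \cite[\S4]{LS}.
\end{enumerate}

\begin{thm}\label{thm:cdr}
\textup{(a)} Let $X$ be a normal compact K\"ahler space with klt singularities and $c_1(X)=0$. Let $G$ be the algebraic holonomy group of $T$, and let $V=V_0\oplus\dots\oplus V_k$ be the decomposition of Proposition \ref{prop:structure}. Then
$$\Gamma(X_\reg,\Omega^{ch})\cong\big(\cW_+(V_0)\otimes\cV(V_1)\otimes\dots\otimes\cV(V_k)\big)^{G/G^0}.$$

\textup{(b)} Let $X$ be a simply connected compact complex manifold with trivial canonical bundle and nonzero Euler characteristic. Suppose that $T$ is stable for some Gauduchon metric. Then $G$ is $SL(V)$ or $Sp(V)$, and $\Gamma(X,\Omega^{ch})\cong\cV(V)$.
\end{thm}

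Part (b) applies to the simply connected non-K\"ahler threefolds of nonzero Euler characteristic which arise from the conifold transitions of \cite{CPY}.

\begin{proof}
In (a), $G^0=\prod S_i$ and $\fh_1=\fg$ by Proposition \ref{prop:kahler} and its proof. In (b), $T$ has a metric with zero mean curvature \cite{LY}, so we are in the Hermitian case. The group $G$ is connected, irreducible on $V$ and contained in $SL(V)$, hence semisimple. If $\fh=0$, then $T$ has a holomorphic connection. Its curvature has type $(2,0)$, which forces the top Chern class to vanish. So $\fh\neq0$. The summands $V_i$ of Proposition \ref{prop:structure} are distinct isotypic components for $\fh$, so they are $G$-stable. Hence $V=V_1$ and $\fg=\fh=\fs_1$.

In both cases $Y$ has an atlas whose coordinate frames are sections of $P$. In (a) this follows from the local product structure and Darboux's theorem. In (b) we note that the symplectic form, when present, is closed because $(\wedge^3V^*)^G=0$. Locally, a transition map of this atlas is the composite of an element of $G$ with the product of a translation of $V_0$ and of maps preserving the forms on the $V_i$. Put $\mathcal B=\cW_+(V_0)\otimes\bigotimes_i\cV(V_i)$. By (2), each element of $\mathcal B^G$ defines a global section.

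Conversely, by (1) and Theorem \ref{thm:holo}, the symbol of a global section is tautological. In each chart it is therefore a fixed $J_\infty(G)$-invariant element of the fibre. By (3), applied to each tensor factor, it is the symbol of an element of $\mathcal B$. Averaging over $G/G^0$, we may take this element in $\mathcal B^G$. Subtract it and use induction on the filtration.
\end{proof}

\subsection{Chiral differential operators}
Let $E$ be a holomorphic vector bundle of rank $r$. A sheaf $\cD_E$ of chiral differential operators on $\wedge^*E$ is a sheaf of vertex superalgebras with the following local description \cite{GMS}. Given coordinates $\gamma^i$ and a frame of $E$, it is locally the free field algebra generated by holomorphic functions $f$, even fields $\beta_i$ and odd fields $b_j,c^j$ $(1\leq j\leq r)$, with
$$\beta_i(z)f(w)\sim\frac{\partial_if(w)}{z-w},\qquad b_j(z)c^k(w)\sim\frac{\delta_j^k}{z-w}.$$
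Between two such descriptions, functions are unchanged, $c$ and $b$ transform as frames of $E$ and $E^*$, and
\begin{equation}\label{eqn:beta}
\tilde\beta_i=\sum_j(\beta_j)_{(-1)}\frac{\partial\gamma^j}{\partial\tilde\gamma^i}+\sum_jp_{ij}\,\partial\gamma^j+\sum_{j,k}q_{ik}^j:\!b_jc^k\!:
\end{equation}
with holomorphic coefficients $p,q$. The obstruction to the existence of $\cD_E$ is the class $ch_2(T)-ch_2(E)$. We give $f,\beta,b,c$ the weights $0,1,\frac12,\frac12$.

Let $\cF$ be the vertex superalgebra generated by the $b_j$ and $c^j$, with its conformal vector $L^{\cF}$ of central charge $r$. The group $J_\infty(GL_r)$ acts on $\cF$, and its Lie algebra acts by the non-negative modes of the currents $:\!b_jc^k\!:$. Let $G_E\subset GL_r$ be the algebraic holonomy group of $E$. Its currents generate an affine subalgebra of positive level, with Sugawara vector $L^{G_E}$ of central charge $c_E$. The coset
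$$\cC=\cF^{J_\infty(G_E)}$$
has conformal vector $L^{\cC}=L^{\cF}-L^{G_E}$.

\begin{thm}\label{thm:cdo}
Let $X$ be a compact K\"ahler manifold of dimension $N\geq2$ with holonomy $SU(N)$ or $Sp(N/2)$. Let $S$ be the complexified holonomy group, with Lie algebra $\fs$. Let $E$ be a polystable bundle of degree zero such that $\fs_P$ is not a direct summand of $\End E$. Then for every sheaf $\cD_E$,
$$\Gamma(X,\cD_E)\cong\Vir^{2N+c_E}\otimes\,\cC .$$
\end{thm}
\begin{proof}
The holonomy group $G$ of $T\oplus E$ is a subgroup of $S\times G_E$ which surjects onto both factors. If it were proper, Goursat's lemma would give a common nontrivial quotient of $S$ and $G_E$. Then $\fs$ would be a $G$-summand of $\mathrm{Lie}(G_E)\subset\mathfrak{gl}_r$, contrary to the hypothesis. So $G=S\times G_E$. Since $\pi_1(X)$ is finite, $\fh_1=\fg$. We use only coordinates adapted to $S$ and frames adapted to $G_E$.

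Filter $\cD_E$ by the number of $\beta$'s. On the associated graded sheaf, a change of frame $g$ acts on $\cF$ through the jet $g(\gamma(t))\in J_\infty(G_E)$. By \eqref{eqn:beta}, the $\partial^n\beta_i$ transform as the derivatives of a frame of $T$. So this sheaf is $A_\infty(\C[J_\infty(V^*)]\otimes\cF)$. By Theorem \ref{thm:holo}, its global sections are tautological and form the space
$$\C[J_\infty(V\oplus V^*)]^{J_\infty(S)}\otimes\cC.$$
The first factor is the polynomial ring in the derivatives of the pairing $\sigma=\sum\beta_i\partial\gamma^i$ (compare \cite{LSS}). Indeed, $S$ is transitive on each quadric $\langle v,w\rangle=\text{const}\neq0$. So a general jet $(v,w)$ is equivalent under the jet group to $(e_1,\langle v,w\rangle e_1^*)$, and an invariant $f$ equals $f(e_1,\langle v,w\rangle e_1^*)$.

It remains to lift these sections. The elements of $\cC$ contain no $\beta$, so they are global sections of $\cD_E$ itself. Consider the local conformal vector $L=\sum:\!\partial\gamma^i\beta_i\!:+L^{\cF}$, and let $\tilde L$ be that of a second chart. We claim that the generators of the second chart are primary for $L$. There are no negative weights, so only $L_1\tilde\beta_i$ has to be checked. The operator $L_1$ kills the last two sums in \eqref{eqn:beta}. It sends the first to the divergence of $\partial/\partial\tilde\gamma^i$, which is zero because the coordinate change preserves volume. Thus $L-\tilde L$ has zero OPE with all generators, so it is central. Then $2(L-\tilde L)=L_0(L-\tilde L)=0$, and $L$ is a global section.

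The field $L'=L-L^{\cC}$ is a Virasoro field of central charge $2N+c_E$ which commutes with $\cC$, and its symbol is $\sigma$. We get a homomorphism $\Vir^{2N+c_E}\otimes\cC\to\Gamma(X,\cD_E)$. As $x$ runs through a basis of $\cC$, the elements
$$L'_{-n_1}\cdots L'_{-n_k}x,\qquad n_1\geq\dots\geq n_k\geq2,$$
form a basis of the source. The symbols of their images are nonzero multiples of $\partial^{n_1-2}\sigma\cdots\partial^{n_k-2}\sigma\otimes x$, which form a basis of the global sections of the graded sheaf. The filtration is finite in each weight, so the homomorphism is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:het}]
Here $G_E=SL_r$, so $\End E$ is the sum of $\cO$ and one stable bundle. The same holds for $\End T=\cO\oplus\fs_P$. So the hypothesis of Theorem \ref{thm:cdo} is equivalent to $\End E\not\cong\End T$. By the boson--fermion correspondence, $\cF=V_{\mathbb Z^r}$, and the currents of $\mathfrak{sl}_r$ generate the subalgebra of the root lattice $A_{r-1}$. Hence $c_E=r-1$, and $\cC$ is the vertex superalgebra of the orthogonal complement $\mathbb Z(1,\dots,1)\cong\sqrt r\,\mathbb Z$.
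\end{proof}

\begin{thebibliography}{CGGN}

\bibitem[BGL]{BGL} B.~Bakker, H.~Guenancia, C.~Lehn, \textit{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. 228 (2022), 1255--1308.

\bibitem[BK]{BK} V.~Balaji, J.~Koll\'ar, \textit{Holonomy groups of stable vector bundles}, Publ. Res. Inst. Math. Sci. 44 (2008), 183--211.

\bibitem[Ca]{Ca} \'E.~Cartan, \textit{Les groupes de transformations continus, infinis, simples}, Ann. Sci. \'Ecole Norm. Sup. 26 (1909), 93--161.

\bibitem[Ch]{Ch} X.~Chen, \textit{Admissible Hermitian--Yang--Mills connections over normal varieties}, Math. Ann. 392 (2025).

\bibitem[CGGN]{CGGN} B.~Claudon, P.~Graf, H.~Guenancia, P.~Naumann, \textit{K\"ahler spaces with zero first Chern class: Bochner principle, Albanese map and fundamental groups}, J. Reine Angew. Math. 786 (2022), 245--275; arXiv:2008.13008.

\bibitem[CPY]{CPY} T.~Collins, S.~Picard, S.-T.~Yau, \textit{Stability of the tangent bundle through conifold transitions}, Comm. Pure Appl. Math. 77 (2024), 284--371.

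\bibitem[GMS]{GMS} V.~Gorbounov, F.~Malikov, V.~Schechtman, \textit{Gerbes of chiral differential operators. III}, in: The orbit method in geometry and physics, Progr. Math. 213, Birkh\"auser, 2003; arXiv:math/0005201.

\bibitem[Gu]{Gu} H.~Guenancia, \textit{Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. 3 (2016), 508--542.

\bibitem[Ka]{Ka} M.~Kapranov, \textit{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. 115 (1999), 71--113.

\bibitem[Ko]{Ko} S.~Kobayashi, \textit{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[KN]{KN} S.~Kobayashi, T.~Nagano, \textit{On filtered Lie algebras and geometric structures. II, III}, J. Math. Mech. 14 (1965), 513--521, 679--706.

\bibitem[LY]{LY} J.~Li, S.-T.~Yau, \textit{Hermitian--Yang--Mills connection on non-K\"ahler manifolds}, in: Mathematical aspects of string theory, World Scientific, 1987, 560--573.

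\bibitem[LSS]{LSS} A.~Linshaw, G.~Schwarz, B.~Song, \textit{Jet schemes and invariant theory}, Ann. Inst. Fourier 65 (2015), 2571--2599.

\bibitem[LS]{LS} A.~Linshaw, B.~Song, \textit{The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds II}, Comm. Math. Phys. 399 (2023), 189--202; arXiv:2109.08338.

\bibitem[MSV]{MSV} F.~Malikov, V.~Schechtman, A.~Vaintrob, \textit{Chiral de Rham complex}, Comm. Math. Phys. 204 (1999), 439--473.

\bibitem[N]{N} I.~Nakamura, \textit{Complex parallelisable manifolds and their small deformations}, J. Differential Geom. 10 (1975), 85--112.

\bibitem[S1]{S1} B.~Song, \textit{Vector bundles induced from jet schemes}, Trans. Amer. Math. Soc. 374 (2021), 2661--2685; arXiv:1609.03688.

\bibitem[S2]{S2} B.~Song, \textit{The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds}, Comm. Math. Phys. 382 (2021), 351--379; arXiv:1809.10320.

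\bibitem[T]{T} M.-C.~Tan, \textit{Two-dimensional twisted sigma models and the theory of chiral differential operators}, Adv. Theor. Math. Phys. 10 (2006), 759--851.

\bibitem[UY]{UY} K.~Uhlenbeck, S.-T.~Yau, \textit{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

\end{thebibliography}
\end{document}
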